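\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A short proof of optimal spread for bounded degree spanning trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koml\'os, S\'ark\"ozy, and Szemer\'edi showed that minimum degree $(1/2+\alpha)n$ forces every spanning tree of bounded degree in a large $n$-vertex graph. Pham, Sah, Sawhney, and Simkin proved, using the regularity lemma, that the embedding can be drawn from an $O(1/n)$-spread distribution. Bastide, Legrand-Duchesne, and M\"uyesser later deduced this from a rooted form of the Koml\'os--S\'ark\"ozy--Szemer\'edi theorem.

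We give a short proof that assumes no tree embedding result. Its only tools are Hall's theorem and the inequalities of Markov and Hoeffding. In particular, it also reproves the Koml\'os--S\'ark\"ozy--Szemer\'edi theorem.

We rearrange a random bijection inside sets of constant size so that it respects almost all edges of the tree. We then repair the other edges by random swaps, working from the root downwards.
\end{abstract}

\section{Introduction}

By Dirac's theorem \cite{Dirac}, a graph on $n\ge 3$ vertices with minimum degree at least $n/2$ is Hamiltonian. Such a graph has much to spare: it has $\Omega(n)^n$ Hamilton cycles \cite{SSS}, and it typically stays Hamiltonian when each edge is retained with probability $C\log n/n$, for a large constant $C$ \cite{KLS}. Thanks to the work of Frankston, Kahn, Narayanan, and Park \cite{FKNP} on thresholds, counting and robustness statements of this kind can now be obtained together. It is enough to find a random embedding that is nowhere much more concentrated than a uniformly random injection.

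\begin{definition}[\cite{PSSS}]
A random injection $\phi\colon X\to Y$ between finite sets is \emph{$q$-spread} if
\[
\P\big[\phi(x_i)=y_i\text{ for all }i\in[s]\big]\le q^s
\]
whenever $x_1,\dots,x_s\in X$ are distinct and $y_1,\dots,y_s\in Y$ are distinct.
\end{definition}

If $|Y|=n$, the case $s=1$ forces $q\ge 1/n$, so $q=O(1/n)$ is the best possible order. For spanning trees, the analogue of Dirac's theorem is the following.

\begin{theorem}[Koml\'os, S\'ark\"ozy, Szemer\'edi \cite{KSS}]\label{thm:KSS}
Fix $\Delta\in\mathbb N$ and $\alpha>0$, and let $n$ be sufficiently large. Then each $n$-vertex tree $T$ with $\Delta(T)\le\Delta$ embeds into each $n$-vertex graph $G$ with $\delta(G)\ge(1+\alpha)n/2$.
\end{theorem}

Our subject is its spread version.

\begin{theorem}[Pham, Sah, Sawhney, Simkin \cite{PSSS}]\label{thm:main}
Given $\Delta\in\mathbb N$ and $\alpha>0$, there are $C$ and $n_0$ with the following property. For $n\ge n_0$, each $n$-vertex tree $T$ with $\Delta(T)\le\Delta$ has a $(C/n)$-spread random embedding into each $n$-vertex graph $G$ with $\delta(G)\ge(1+\alpha)n/2$.
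\end{theorem}

The proof in \cite{PSSS} randomises the regularity argument of \cite{KSS}; see also the spread blow-up lemma of Nenadov and Pham \cite{NP}. Bastide, Legrand-Duchesne, and M\"uyesser \cite{BLM} found a proof without regularity, building on work of Kelly, M\"uyesser, and Pokrovskiy \cite{KMP}. They cut $G$ into random clusters of constant size, assign subtrees to clusters by a second random embedding, and correct the cluster sizes with spread star matchings. Each subtree is then embedded by a rooted form of Theorem~\ref{thm:KSS} from \cite{MMP}, which in turn rests on the tree embedding results of Kathapurkar and Montgomery \cite{KM}.

Here we prove Theorem~\ref{thm:main} directly, in the stronger rooted form given in \cite{BLM} and with an explicit polynomial bound on $C$ (Theorem~\ref{thm:rooted}). Theorem~\ref{thm:KSS} is not used, and follows as a corollary. The proof is short because any sufficiently sparse set of wrongly embedded edges can be repaired, wherever in the tree it lies. We may therefore cut $T$ into small pieces, ignore the edges between them, and ignore every random cluster that turns out badly. Nothing has to be connected, resized or reserved, and there is no case distinction between leaves and bare paths.

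Several ingredients are borrowed. Obtaining spread from random sets of constant size is the idea of \cite{KMP,BLM}. Grouping small trees by isomorphism type, and embedding them by perfect matchings between random sets, is done in \cite{KM} with sets of linear size. Our swap comes from B\"ottcher, Montgomery, Parczyk, and Person \cite{BMPP} and from B\"ottcher, Han, Kohayakawa, Montgomery, Parczyk, and Person \cite{BHKMPP}; the latter also use randomly placed stars to make many swaps available. In \cite{BHKMPP,KM} the swap serves to add the last vertices to a partial embedding of a tree. The point that appears to be new is Lemma~\ref{lem:closure}, which lets the swap mend edges in the interior of the tree.

\subsection{Future directions}

Although $C$ is polynomial in $\Delta$ and $1/\alpha$, our $n_0$ is very large. The argument therefore says little about trees whose maximum degree grows with $n$, a problem raised in \cite{BLM}. It would also be interesting to find versions of Lemma~\ref{lem:closure} for hypertrees and other tree-like structures.

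\section{Preliminaries}

Throughout, $\Delta\ge2$, and $T$ is an $n$-vertex tree with $\Delta(T)\le\Delta$, rooted at a vertex $t$. The \emph{depth} of a vertex is its distance from $t$, and the \emph{lower end} of an edge is its end of greater depth. Neighbourhoods without a subscript are taken in the host graph $G$. If $\delta(G)\ge(1/2+\alpha)n$, then
\begin{equation}\label{eq:common}
|N(u)\cap N(u')|\ge 2\alpha n\qquad\text{for all }u,u'\in V(G).
\end{equation}
We use Hall's theorem through a standard consequence: a bipartite graph with both parts of size $p$ and minimum degree at least $p/2$ has a perfect matching.

\subsection{Two lemmas on trees}

After deleting a few edges, a large tree becomes $m$ copies of a single forest.

\begin{lemma}\label{lem:copies}
Let $\eps>0$ and $m\in\mathbb N$, and let $n$ be large in terms of $\Delta,\eps,m$. Then there is a forest $F$ such that $T-t$ contains $m$ vertex-disjoint copies of $F$ which together cover all but at most $\eps n$ edges of $T$.
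\end{lemma}

\begin{proof}
Let $\ell:=\lceil 2/\eps\rceil$. Sort the edges into $\ell$ classes by the depth of their lower end modulo $\ell$, and delete a smallest class. This costs at most $\eps n/2$ edges. Each remaining component has at most $\ell$ levels, hence at most $\Delta^\ell$ vertices, so the components have boundedly many isomorphism types. Discard the component of $t$. Then discard fewer than $m$ components of each type, so that the number left of each type is divisible by $m$. The number of edges discarded is bounded independently of $n$, and what remains splits into $m$ isomorphic forests.
\end{proof}

The second lemma will tell us which vertices to move during the repair.

\begin{lemma}\label{lem:closure}
Let $k\in\mathbb N$. Each set $B\subseteq V(T-t)$ is contained in a set $S\subseteq V(T-t)$ such that every vertex of $S$ has at most one child outside $S$, and
\[
|S|\le\Delta^k|B|+e^{-k/\Delta}n.
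\]
\end{lemma}

\begin{proof}
Let each vertex that has children name one of them as its \emph{heir}, uniformly and independently. Let $S$ be the set of vertices that can be reached from $B$ by a downward path, possibly of length $0$, that never steps to an heir. A child of a vertex of $S$ lies in $S$ unless it is the heir, so only the size of $S$ is in question.

At most $\Delta^k|B|$ vertices are reached by paths of length less than $k$. If $x$ is reached by a path of length at least $k$, then none of the last $k$ steps of the path from $t$ to $x$ goes to an heir. This has probability at most $(1-1/\Delta)^k\le e^{-k/\Delta}$. So the bound on $|S|$ holds in expectation, and hence for some choice of heirs.
\end{proof}

\subsection{Probabilistic results}

\begin{lemma}[Hoeffding \cite{Hoeffding}]\label{lem:hoeffding}
Let $X$ be binomial with $p$ trials, or hypergeometric with $p$ draws. Then $\P[X\le\mathbb{E}X-\lambda p]\le e^{-2\lambda^2p}$ for all $\lambda>0$.
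\end{lemma}

\begin{lemma}\label{lem:uniform}
A uniformly random bijection between two sets of size $p$ is $(e/p)$-spread.
\end{lemma}

\begin{proof}
It takes $s$ prescribed values with probability $1/(p(p-1)\cdots(p-s+1))$. The geometric mean of these $s$ factors is at least $(p!)^{1/p}\ge p/e$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\subsection{Overview}

We work with bijections $\psi\colon V(T)\to V(G)$ from start to finish. An edge of $T$ is \emph{intact} if its image is an edge of $G$, and \emph{broken} otherwise. For vertices $u,u',w$ of $G$, not necessarily distinct, a vertex $x\in V(T-t)$ is a \emph{$(u,u',w)$-absorber} of $\psi$ if
\[
\psi(x)\in N(u)\cap N(u')\qquad\text{and}\qquad\psi(N_T(x))\subseteq N(w).
\]
Thus $x$ can move to $w$ with all its edges intact, and doing so vacates a common neighbour of $u$ and $u'$. In Section~\ref{sec:almost} we find a spread bijection with few broken edges and many absorbers for every triple.

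In Section~\ref{sec:repair} we mend a broken edge by swapping its lower end $z$ with an absorber. Three vertices of $G$ need not have a common neighbour, so the swap can respect only two neighbours of $z$, namely its parent and one child. The edges to the other children may break, and are mended in their turn. Lemma~\ref{lem:closure} shows that sparing one child each time is enough to keep the total number of swaps small.

\subsection{A spread bijection with few broken edges}\label{sec:almost}

\begin{lemma}\label{lem:almost}
Let $0<\alpha<1/2$, $\gamma:=\alpha^4/(144\Delta)$ and $0<\eps\le\gamma/2$. Let $m$ be an integer with
\begin{equation}\label{eq:m}
m\ge 6/\alpha\qquad\text{and}\qquad 2me^{-\alpha^2m/2}\le\eps/4,
\end{equation}
and let $n$ be large in terms of $\Delta,\alpha,\eps,m$. Let $G$ be an $n$-vertex graph with $\delta(G)\ge(1/2+\alpha)n$, and let $v\in V(G)$. Then there is a random bijection $\psi\colon V(T)\to V(G)$ with $\psi(t)=v$ which is $(6m/n)$-spread on $T-t$ and always has the following properties.
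\begin{enumerate}[label=\textup{\textbf{A\arabic*}}]
\item\label{A1} At most $2\eps n$ edges of $T$ are broken.
\item\label{A2} For all $u,u',w\in V(G)$, there are at least $\gamma n$ $(u,u',w)$-absorbers.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H\subseteq T-t$ be the union of the $m$ copies of the forest $F$ from Lemma~\ref{lem:copies}. The \emph{column} of $a\in V(F)$ is the set of its $m$ copies. Let $H_0$ be the union of the first $r:=\lfloor\alpha m/2\rfloor$ copies of $F$. Since $r\ge\alpha m/3$ and $|V(H)|\ge e(H)\ge 3n/4$, we have
\begin{equation}\label{eq:H0}
\alpha n/4\le|V(H_0)|\le\alpha n/2.
\end{equation}

Choose a bijection $\pi\colon V(T)\to V(G)$ uniformly at random subject to $\pi(t)=v$, and let $V_a$ be the image of the column of $a$. For $ab\in E(F)$, consider the copies of $ab$ in $H_0$ that happen to be intact under $\pi$. Their images form a matching $L_{ab}$ of size at most $r$ in $G[V_a,V_b]$. If possible, extend $L_{ab}$ to a perfect matching $M_{ab}$ of $G[V_a,V_b]$. Otherwise say that $ab$ \emph{fails}, and extend $L_{ab}$ to any pairing $M_{ab}$ of $V_a$ with $V_b$, allowing non-edges.

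Now define $\psi$. Outside $H$, and on one column from each component of $F$, let $\psi=\pi$. Extend $\psi$ to the other columns by following the pairings, which is possible because $F$ has no cycles. Then $\psi$ maps the column of each $a$ onto $V_a$, and the $m$ copies of each edge $ab$ onto $M_{ab}$. We show that \ref{A1} and \ref{A2} each hold with probability at least $3/4$, and then condition on both.

\paragraph{Few broken edges.}
Fix $ab\in E(F)$. Suppose $G[V_a,V_b]$ has minimum degree at least $(1+\alpha)m/2$. Removing the vertices of $L_{ab}$ then leaves minimum degree at least $m/2$, so by Hall's theorem $ab$ does not fail.

Given the image $y$ under $\pi$ of one vertex in the column of $a$, the set $V_b$ is a uniformly random $m$-subset of $V(G)\setminus\{v,y\}$. At least a $(1/2+\alpha)$-fraction of the latter set lies in $N(y)$. By Lemma~\ref{lem:hoeffding}, $y$ has fewer than $(1+\alpha)m/2$ neighbours in $V_b$ with probability at most $e^{-\alpha^2m/2}$. A union bound over both columns and \eqref{eq:m} show that $ab$ fails with probability at most $\eps/4$.

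Only copies of failing edges are broken in $H$. By Markov's inequality, with probability at least $3/4$ there are at most $\eps n$ of them. Adding the at most $\eps n$ edges of $T$ outside $H$ gives \ref{A1}.

\paragraph{Many absorbers.}
The forest $H_0$ has average degree below $2$, so at least a third of its vertices have degree at most $2$ in $H_0$. Each such vertex has at most $1+2\Delta\le3\Delta$ vertices within distance two in $H_0$. By \eqref{eq:H0}, we can greedily select $h\ge\alpha n/(36\Delta)$ such vertices $c$ whose stars $\{c\}\cup N_H(c)$ are pairwise disjoint.

Fix $u,u',w\in V(G)$. Call the star with centre $c$ \emph{good} if
\[
\pi(c)\in N(u)\cap N(u')\qquad\text{and}\qquad\pi(N_H(c))\subseteq N(\pi(c))\cap N(w).
\]
Reveal $\pi$ on the stars one vertex at a time, star by star, starting each star at its centre. By \eqref{eq:H0}, at most $\alpha n$ vertices of $G$ are occupied at any time. So by \eqref{eq:common}, each vertex lands in the required common neighbourhood with conditional probability at least $\alpha$. The number of good stars therefore stochastically dominates $\mathrm{Bin}(h,\alpha^3)$. By Lemma~\ref{lem:hoeffding} and a union bound, with probability at least $1-n^3e^{-\alpha^6h/2}\ge3/4$, every triple has at least $\alpha^3h/2\ge2\gamma n$ good stars.

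Let $c$ be the centre of a good star. The edges of this star lie in $H_0$ and are intact under $\pi$, so their images were kept in the pairings $M_{ab}$. Hence the vertex $x$ with $\psi(x)=\pi(c)$, which lies in the same column as $c$, satisfies $\psi(N_H(x))=\pi(N_H(c))\subseteq N(w)$. Thus $x$ is a $(u,u',w)$-absorber unless it lies on an edge of $T$ outside $H$. This rules out at most $2\eps n\le\gamma n$ vertices, and \ref{A2} follows.

\paragraph{Spread.}
Condition on \ref{A1} and \ref{A2}, which at most doubles any probability. If $\psi(x)=y$, then $\pi(x')=y$ for some $x'$ in the same column as $x$, or for $x'=x$ when $x\notin V(H)$. So there are at most $m$ candidates for $x'$. By Lemma~\ref{lem:uniform}, $\psi$ takes $s\ge1$ prescribed values on $T-t$ with probability at most $2m^s(e/(n-1))^s\le(6m/n)^s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:repair}

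As in \cite{BLM}, the image of the root may be prescribed.

\begin{theorem}\label{thm:rooted}
For $\Delta\ge2$ and $0<\alpha<1/2$ there is $C=O\big(\Delta^2\alpha^{-6}\log^2(\Delta/\alpha)\big)$ such that the following is true for all sufficiently large $n$. Suppose $G$ is an $n$-vertex graph with $\delta(G)\ge(1/2+\alpha)n$, $T$ is an $n$-vertex tree with $\Delta(T)\le\Delta$, $t\in V(T)$ and $v\in V(G)$. Then some random embedding $\phi\colon T\to G$ always maps $t$ to $v$ and is $(C/n)$-spread on $T-t$.
\end{theorem}

To deduce Theorem~\ref{thm:main}, apply this with $\alpha/2$ in place of $\alpha$ and with $v$ chosen uniformly at random. Prescribing $\phi(t)$ then contributes a factor $1/n\le C/n$.

\begin{proof}[Proof of Theorem~\ref{thm:rooted}]
Set
\[
\gamma:=\frac{\alpha^4}{144\Delta},\qquad k:=\Big\lceil\Delta\log\frac{20\Delta}{\gamma}\Big\rceil,\qquad\eps:=\frac{\gamma}{40\Delta^{k+1}},
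\]
where the logarithm is natural. Let $m$ be the least integer satisfying \eqref{eq:m}, and let $C:=6m(1+2/\gamma)$. Since $m=O(\alpha^{-2}\log(1/\eps))$ and $\log(1/\eps)=O(\Delta\log^2(\Delta/\alpha))$, the constant $C$ has the stated size.

\paragraph{Step 1: Choose the vertices to move.}
Sample $\psi$ from Lemma~\ref{lem:almost}, and let $B$ be the set of lower ends of its broken edges. Fix a set $S\supseteq B$ as in Lemma~\ref{lem:closure}, depending only on $\psi$. By \ref{A1},
\[
|S|\le2\eps\Delta^kn+e^{-k/\Delta}n\le\frac{\gamma n}{10\Delta}.
\]

\paragraph{Step 2: Swap.}
Starting from $\psi$, treat the vertices $z\in S$ in a fixed order of non-decreasing depth. Let $w$ be the current image of $z$, let $u$ be that of its parent, and let $u'$ be that of its child outside $S$. If there is no such child, put $u':=u$. Call a vertex of $T$ \emph{available} if neither it nor any of its neighbours lies in $S$ or has already been swapped. Choose $x$ uniformly among the available $(u,u',w)$-absorbers of $\psi$, and swap the images of $z$ and $x$. By \ref{A2}, the number of choices for $x$ is at least
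\begin{equation}\label{eq:choices}
\gamma n-2|S|(\Delta+1)\ge\gamma n/2.
\end{equation}

We claim that, at all times, \emph{the lower end of every broken edge is an untreated vertex of $S$}. This holds at the start because $B\subseteq S$. Consider the swap of $z$ with $x$. As $x$ is available, it is neither equal nor adjacent to $z$, and before the swap it and its neighbours still have their images under $\psi$. Since $x$ moves to $w$, all edges at $x$ are intact afterwards. Since $z$ moves into $N(u)\cap N(u')$, so are the edges from $z$ to its parent and to its child outside $S$, if any. Every other edge at $z$ leads to a child in $S$, which is still untreated. No further edge is affected, so the claim is preserved.

Once all of $S$ has been treated, no edge is broken, and the resulting bijection $\phi$ is an embedding. The root is neither in $S$ nor an absorber, so $\phi(t)=v$.

\paragraph{Checking spreadness.}
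Let $Q$ be the set of swapped pairs. These pairs are disjoint, and each has exactly one vertex in $S$. By \eqref{eq:choices}, whatever happened earlier, a vertex of $S$ picks a given partner with probability at most $2/(\gamma n)$. Hence every fixed set $P$ of pairs satisfies
\begin{equation}\label{eq:pairs}
\P[P\subseteq Q\mid\psi]\le\Big(\frac{2}{\gamma n}\Big)^{|P|}.
\end{equation}

Fix distinct $x_1,\dots,x_s\in V(T-t)$ and distinct $y_1,\dots,y_s\in V(G)$. Let $P$ range over the sets of disjoint pairs in $V(T-t)$ in which every pair contains some $x_i$. At most $\binom sj n^j$ of these sets have size $j$. Write $x_i^P$ for the partner of $x_i$ in $P$, or for $x_i$ itself if it has none. The vertices $x_1^P,\dots,x_s^P$ are distinct.

If $\phi(x_i)=y_i$ for all $i$, then for some $P$ we have $P\subseteq Q$ and $\psi(x_i^P)=y_i$ for all $i$: take the pairs of $Q$ that contain some $x_i$. By the spread of $\psi$ and \eqref{eq:pairs},
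\[
\P\big[\phi(x_i)=y_i\text{ for all }i\big]
\le\Big(\frac{6m}{n}\Big)^s\sum_{j=0}^s\binom sj n^j\Big(\frac{2}{\gamma n}\Big)^j
=\Big(\frac Cn\Big)^s.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLM}
P.~Bastide, C.~Legrand-Duchesne, and A.~M\"uyesser, \emph{Random embeddings of bounded-degree trees with optimal spread}, Combin. Probab. Comput. (2025), doi:10.1017/S0963548325100217; arXiv:2409.06640.

\bibitem{BHKMPP}
J.~B\"ottcher, J.~Han, Y.~Kohayakawa, R.~Montgomery, O.~Parczyk, and Y.~Person, \emph{Universality for bounded degree spanning trees in randomly perturbed graphs}, Random Structures Algorithms \textbf{55} (2019), 854--864.

\bibitem{BMPP}
J.~B\"ottcher, R.~Montgomery, O.~Parczyk, and Y.~Person, \emph{Embedding spanning bounded degree graphs in randomly perturbed graphs}, Mathematika \textbf{66} (2020), 422--447.

\bibitem{Dirac}
G.~A. Dirac, \emph{Some theorems on abstract graphs}, Proc. London Math. Soc. (3) \textbf{2} (1952), 69--81.

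\bibitem{FKNP}
K.~Frankston, J.~Kahn, B.~Narayanan, and J.~Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. (2) \textbf{194} (2021), 475--495.

\bibitem{Hoeffding}
W.~Hoeffding, \emph{Probability inequalities for sums of bounded random variables}, J. Amer. Statist. Assoc. \textbf{58} (1963), 13--30.

\bibitem{KM}
A.~Kathapurkar and R.~Montgomery, \emph{Spanning trees in dense directed graphs}, J. Combin. Theory Ser. B \textbf{156} (2022), 223--249.

\bibitem{KMP}
T.~Kelly, A.~M\"uyesser, and A.~Pokrovskiy, \emph{Optimal spread for spanning subgraphs of Dirac hypergraphs}, J. Combin. Theory Ser. B \textbf{169} (2024), 507--541.

\bibitem{KSS}
J.~Koml\'os, G.~N. S\'ark\"ozy, and E.~Szemer\'edi, \emph{Proof of a packing conjecture of Bollob\'as}, Combin. Probab. Comput. \textbf{4} (1995), 241--255.

\bibitem{KLS}
M.~Krivelevich, C.~Lee, and B.~Sudakov, \emph{Robust Hamiltonicity of Dirac graphs}, Trans. Amer. Math. Soc. \textbf{366} (2014), 3095--3130.

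\bibitem{MMP}
R.~Montgomery, A.~M\"uyesser, and Y.~Pehova, \emph{Transversal factors and spanning trees}, Adv. Comb. (2022).

\bibitem{NP}
R.~Nenadov and H.~T. Pham, \emph{Spread blow-up lemma with an application to perturbed random graphs}, arXiv:2410.06132 (2024).

\bibitem{PSSS}
H.~T. Pham, A.~Sah, M.~Sawhney, and M.~Simkin, \emph{A toolkit for robust thresholds}, arXiv:2210.03064 (2022).

\bibitem{SSS}
G.~N. S\'ark\"ozy, S.~M. Selkow, and E.~Szemer\'edi, \emph{On the number of Hamiltonian cycles in Dirac graphs}, Discrete Math. \textbf{265} (2003), 237--250.

\end{thebibliography}

\end{document}
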